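\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\w}{\omega}

\begin{document}
\title[Minimal symplectic rational $G$-surfaces]{A short proof of the dichotomy for minimal symplectic rational $G$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li and Wu showed that a minimal symplectic action of a finite group $G$ on $\CP^2\# N\overline{\CP^2}$, $N\geq 2$, is either of del Pezzo type or preserves a conic bundle, and they restricted $N$ in each case. We give a short proof of the full statement. The dichotomy comes from one linear identity, applied to a generic invariant symplectic class.
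\end{abstract}
\maketitle

\section{Introduction}

This paper is about finite groups $G$ of symplectomorphisms of a symplectic $4$-manifold $(X,\w)$ diffeomorphic to a rational surface. Following Chen, Li and Wu \cite{CLW}, we call $((X,\w),G)$ a {\bf symplectic rational $G$-surface}. It is {\it minimal} if no nonempty disjoint union of symplectic $(-1)$-spheres is $G$-invariant.

In algebraic geometry, a minimal rational $G$-surface is a del Pezzo surface of invariant Picard rank one or a conic bundle of invariant Picard rank two. This fact underlies the classification of the finite subgroups of the plane Cremona group \cite{DI}. Its symplectic counterpart is the main structure theorem of \cite{CLW}, and our purpose is to give a simpler proof of that theorem.

\subsection{The setup}
Throughout, $X=\CP^2\# N\overline{\CP^2}$, oriented by $\w^2$, and $K$ is the canonical class of $\w$, so that $K^2=9-N$. We identify $H_2(X;\Z)$ with $H^2(X)=H^2(X;\Z)$. The classes fixed by $G$ form the {\it invariant lattice} $H^2(X)^G$. We say that $(X,\w)$ is {\it monotone} if $K$ is a real multiple of $[\w]$.

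\begin{definition}[\cite{CLW}]\label{d:conic}
A {\it symplectic $G$-conic bundle} on $(X,\w)$ is a smooth Lefschetz fibration $\pi:X\to B$ of genus $0$ such that
\begin{itemize}
\item no fiber has more than one critical point;
\item $G$ permutes the fibers;
\item the fibers are holomorphic for some $G$-invariant, $\w$-compatible almost complex structure.
\end{itemize}
\end{definition}

\subsection{The dichotomy}

The following is Theorem 1.3 of \cite{CLW}, whose arXiv numbering we use.

\begin{theorem}\label{t:main}
Suppose $((X,\w),G)$ is minimal and $N\geq 2$. Then $N\geq 3$, and $H^2(X)^G$ has rank $1$ or $2$.
\begin{itemize}
\item[(1)] If the rank is $1$, then $(X,\w)$ is monotone and $N\leq 8$.
\item[(2)] If the rank is $2$, then $(X,\w)$ carries a symplectic $G$-conic bundle, and $N=5$ or $N\geq 7$.
\end{itemize}
\end{theorem}

\noindent{\bf Comparing the two proofs:}

\vspace{2mm}

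The proof in \cite{CLW} quotes the theorem that exceptional classes of least area have embedded holomorphic representatives. It then identifies these classes by retracing a sequence of Cremona reductions. The rank is computed from the action on the singular fibers, the monotone case of rank two needs a separate argument, and small values of $N$ are excluded by a study of holomorphic sections.

We fix one invariant almost complex structure $J$ and let the invariant taming class $w$ vary. In a suitable basis, $w$ is a nonnegative combination of a few simple classes, see \eqref{e:identity}. Pairing this identity with a $J$-curve produces a $(-1)$-sphere of least area. Pairing it with a translate of that sphere shows that $w$ is a combination of $K$ and a fiber class $F$. For generic $w$ this gives the bound on the rank and the invariance of $F$ at once, whether or not $\w$ is monotone. The values $N=3,4,6$ are excluded together by one adjunction computation. Thus we use no lemma of \cite{CLW}, no reduction of exceptional classes, no analysis of sections, and neither the least area theorem nor a cone theorem such as \cite{Z}.

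\begin{remark}
\begin{itemize}
\item[(a)] Several ideas are taken from \cite{CLW}: moving a sphere of least area by $G$, perturbing the form invariantly, using the distinguished exceptional class when $N=2$, and using the class $-K-F$ when $N=6$.
\item[(b)] The least area theorem is due to Pinsonnault \cite{P}. Karshon and Kessler \cite{KK} listed the exceptional classes of least area for a reduced form, partly by an argument of McDuff, and our estimate \eqref{e:area} is a version of theirs. The identity \eqref{e:identity} is a variant of the familiar expansion of a reduced class along the edges of the reduced cone, cf.\ \cite{JL}. Our contribution is the way it is used above, together with Lemma \ref{l:small}.
\end{itemize}
\end{remark}

The paper is arranged as follows. Section 2.1 states the background facts, Section 2.2 contains the key lemma, and Section 2.3 proves Theorem \ref{t:main}. The passage from the singular fibers to the fibration is treated in \cite{CLW} as a standard gluing construction. Since Definition \ref{d:conic} requires smoothness at the nodes, we write this step out in Section 3.

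\section{The structure of a minimal $G$-surface}

\subsection{Preliminaries on $J$-curves}

Let $J$ be an $\w$-compatible almost complex structure. A {\it curve} is the image of a simple $J$-holomorphic map from a closed connected Riemann surface, and we use the same letter for its class. A class is {\it effective} if it is a sum of curves, with repetitions allowed. It is {\it exceptional} if it contains an embedded $\w$-symplectic $(-1)$-sphere.

A {\it standard basis} is a basis $H,E_1,\dots,E_N$ of $H^2(X)$ which corresponds to the usual one under an orientation-preserving diffeomorphism $X\cong\CP^2\# N\overline{\CP^2}$, and for which $K=-3H+\sum E_i$. We use the following facts, none of which involves $G$.

\begin{itemize}
\item[(F1)] Distinct curves satisfy $C\cdot C'\geq0$. The value is $0$ only if they are disjoint, and $1$ only if they meet transversely in one point. Every curve satisfies $C^2+K\cdot C\geq-2$, with equality exactly for embedded spheres \cite[\S 2.6, Appendix E]{MS}.
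\item[(F2)] Exceptional classes are effective, and two distinct ones have nonnegative intersection (\cite[Lemma 3.1]{M} and Gromov compactness).
\item[(F3)] Standard bases exist, and the class $E$ of a smoothly embedded sphere with $E^2=K\cdot E=-1$ is exceptional \cite[Theorem 1, Lemma 3.5]{LL}. In particular $E_i$, $H-E_i-E_j$ ($i\neq j$) and, if $N=6$, $2H-E_2-\dots-E_6$ are exceptional.
\item[(F4)] Permutations of the $E_i$ and the reflection in $H-E_1-E_2-E_3$ are induced by diffeomorphisms \cite{Wa}. As they fix $K$, they take a standard basis to a standard basis.
\end{itemize}

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[(a)] A curve $C$ with $K\cdot C<0$ either has $C^2\geq0$ or is an embedded $(-1)$-sphere. It satisfies $C\cdot E\geq0$ for every exceptional class $E\neq C$.
\item[(b)] Let $w\in H^2(X;\R)$ be positive on all curves, and at least $\mu$ on those with $K\cdot C<0$. Then each exceptional class $E$ with $w\cdot E=\mu$ contains an embedded $J$-sphere.
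\item[(c)] If $N\leq4$, the only exceptional classes are the $E_i$ and the $H-E_i-E_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first statement is adjunction. A curve with $C^2\geq0$ is nonnegative on all effective classes, so the second follows from (F2).

(b) Write $E$ as a sum of curves. Since $K\cdot E=-1$, some summand has $K\cdot C<0$. Then $w\cdot C\geq w\cdot E$, so there is no other summand. By adjunction, $C$ is an embedded sphere.

(c) If $aH-\sum b_iE_i$ is exceptional, then $\sum b_i=3a-1$ and $\sum b_i^2=a^2+1$. By Cauchy--Schwarz, $(3a-1)^2\leq4(a^2+1)$. So $a=0$ or $1$, and the two equations give the list.
\end{proof}

\begin{lemma}\label{l:vertical}
Let $N\geq2$ and $F=H-E_1$. Suppose that $E_j$ and $F-E_j$ contain embedded $J$-spheres for $2\leq j\leq N$, and let $Z$ be their union. Then $F\cdot C\geq0$ for every curve $C$. If $F\cdot C=0$, then $C$ lies in $Z$ or is an embedded sphere in the class $F$.
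\end{lemma}

\begin{proof}
The spheres in $Z$ are orthogonal to $F$. Any other curve $C$ is nonnegative on $E_j$ and on $F-E_j$, hence on $F$. If $F\cdot C=0$, it is orthogonal to $F,E_2,\dots,E_N$, so $C=kF$, with $k\geq1$ because areas are positive. Adjunction reads $-2k\geq-2$, so $k=1$ and $C$ is an embedded sphere.
\end{proof}

\subsection{Invariant classes in a reduced basis}

For the rest of Section 2, $((X,\w),G)$ is minimal and $J$ is a fixed $G$-invariant, $\w$-compatible almost complex structure. The translates of a $J$-holomorphic $(-1)$-sphere cannot be pairwise disjoint. Therefore:
\begin{equation}\label{e:min}
\text{for each $J$-holomorphic $(-1)$-sphere $C$, some $g\in G$ has } C\cdot gC>0.
\end{equation}

\begin{lemma}\label{l:key}
Let $N\geq3$, and let $w$ be the class of a $G$-invariant symplectic form taming $J$. Then in some standard basis, with $F=H-E_1$,
$$
w=-\mu K+cF,\qquad \mu>0,\ c\geq0,
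$$
and $E_j$, $F-E_j$ contain embedded $J$-spheres for $2\leq j\leq N$.
\end{lemma}

\begin{proof}
In any standard basis, $H=(H-E_1-E_2)+E_1+E_2$ is effective, so $w\cdot H>0$. Since $w^\perp$ is negative definite, only finitely many integral classes of square $1$ have $|w\cdot H|$ below a given bound. We may therefore choose a standard basis minimizing $w\cdot H$. Order it so that
$$
w=hH-\sum m_iE_i,\qquad m_1\geq\dots\geq m_N=:\mu>0.
$$
By (F4), $2H-E_1-E_2-E_3$ is the first member of another standard basis, so $h\geq m_1+m_2+m_3$. Hence all coefficients are nonnegative in the identity
\begin{equation}\label{e:identity}
\begin{aligned}
w={}&m_3(-K)+(h-m_1-m_2-m_3)H+(m_1-m_2)(H-E_1)\\
&+(m_2-m_3)(2H-E_1-E_2)+\sum_{i>3}(m_3-m_i)E_i .
\end{aligned}
\end{equation}

Let $C$ be a curve with $K\cdot C<0$ whose class is none of the $E_i$. By Lemma \ref{l:basic}(a), $C\cdot E_i\geq0$ for all $i$. Also $C\cdot(H-E_i)\geq0$, since $H-E_i=(H-E_i-E_j)+E_j$ and, as $N\geq3$, we can choose $j$ with $H-E_i-E_j\neq C$. So $C$ is nonnegative on every term of \eqref{e:identity}, and
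\begin{equation}\label{e:area}
w\cdot C\geq m_3(-K\cdot C)\geq m_3\geq\mu .
\end{equation}
The bound $w\cdot C\geq\mu$ also holds if $C=E_i$. By Lemma \ref{l:basic}(b), every exceptional class $E$ with $w\cdot E=\mu$ contains an embedded $J$-sphere.

In particular $E_N$ does. By \eqref{e:min}, this sphere has a translate $C$ with $C\cdot E_N>0$. The class of $C$ is then neither an $E_i$ nor $H-E_1-E_2$, so
$$
C\cdot(2H-E_1-E_2)\geq C\cdot H\geq C\cdot E_N>0 .
$$
But $w$ is invariant, so $w\cdot C=\mu$ and equality holds throughout \eqref{e:area}. Thus $m_3=\mu$, and the coefficients of $H$ and $2H-E_1-E_2$ in \eqref{e:identity} vanish. What remains is $w=-\mu K+(m_1-\mu)F$. Finally, this class takes the value $\mu$ on $E_j$ and $F-E_j$ for $j\geq2$, so these contain embedded $J$-spheres.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

The case $N=2$ is excluded in Lemma \ref{l:two} below, so let $N\geq3$. The space $V=H^2(X)^G\otimes\R$ contains $K$ and $[\w]$. Every class in $V$ has an invariant closed representative, and taming is an open condition. So Lemma \ref{l:key} applies to all $w\in V$ near $[\w]$.

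Choose such a $w$ outside the countably many proper rational subspaces of $V$. By Lemma \ref{l:key}, $w$ lies in the rational subspace $V\cap\operatorname{Span}_\R(K,F)$. Hence
$$
V\subset\operatorname{Span}_\R(K,F),
$$
and the rank is $1$ or $2$.

If the rank is $1$, then $K$ is a nonzero multiple of $[\w]$. So $(X,\w)$ is monotone and $9-N=K^2>0$.

If the rank is $2$, then $V=\operatorname{Span}_\R(K,F)$, so $F$ is invariant. The spheres in the classes $E_j$ and $F-E_j$ from Lemma \ref{l:key} give a symplectic $G$-conic bundle by Proposition \ref{p:fibration}, and $N\neq3,4,6$ by Lemma \ref{l:small} below. \qed

\begin{lemma}\label{l:two}
We have $N\neq2$.
\end{lemma}

\begin{proof}
If $N=2$, the exceptional classes are $E_1$, $E_2$ and $L=H-E_1-E_2$. Let $\mu$ be the least of their $\w$-areas. Every class $C$ satisfies
$$
C=\big(C\cdot(L+E_1+E_2)\big)L+\big(C\cdot(L+E_2)\big)E_1+\big(C\cdot(L+E_1)\big)E_2 .
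$$
For a curve with $C^2\geq0$ the coefficients are nonnegative integers, so its area is at least $\mu$. By Lemma \ref{l:basic}(a) and (b), there is a $J$-holomorphic $(-1)$-sphere. Now $G$ fixes $L$, the only exceptional class that is positive on both of the others, and so it preserves $\{E_1,E_2\}$. This contradicts \eqref{e:min}.
\end{proof}

\begin{lemma}\label{l:small}
If $V=\operatorname{Span}_\R(K,F)$, with $F$ as in Lemma \ref{l:key}, then $N\neq3,4,6$.
\end{lemma}

\begin{proof}
Suppose $N\in\{3,4,6\}$. The invariant class
$$
D=-K-F=2H-E_2-\dots-E_N
$$
is effective. Indeed, it is exceptional for $N=6$. For $N=4$ it equals $(H-E_2-E_3)+(H-E_1-E_N)+E_1$, and for $N=3$ it equals this sum plus $E_3$.

We claim that $K\cdot C<0$ for every curve $C$. Suppose $K\cdot C\geq0$. Lemma \ref{l:vertical} gives $F\cdot C>0$, so $D\cdot C<0$. The same holds for each of the $r$ distinct translates of $C$, so all of them occur in any expression of $D$ as a sum of curves. Their sum $\Sigma$ therefore satisfies
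$$
1\leq r\leq F\cdot\Sigma\leq F\cdot D=2 .
$$
As $\Sigma\in V$, we can write $\Sigma=-aK-lF$, and pairing with $E_N$ and $E_1$ shows that $a,l\in\Z$. From $F\cdot\Sigma=2a$ we get $a=1$. By (F1), $-2l=\Sigma^2+K\cdot\Sigma\geq-2r$, so $l\leq r\leq2$. On the other hand,
$$
0\leq r\,(K\cdot C)=K\cdot\Sigma=2l-(9-N).
$$
This forces $N=6$, $l=r=2$ and $2K\cdot C=1$, which is absurd. The claim follows.

By Lemma \ref{l:basic}(b) with $w=-K$ and $\mu=1$, every exceptional class now contains an embedded $J$-sphere. For $N=6$, the sphere in the invariant class $D$ contradicts \eqref{e:min}. For $N=3,4$, the orbit of $E_1$ consists of exceptional classes $E$ with $F\cdot E=1$. By Lemma \ref{l:basic}(c), these are among $E_1$ and the $H-E_i-E_j$ with $2\leq i<j\leq4$, which are pairwise orthogonal. This again contradicts \eqref{e:min}.
\end{proof}

\section{The construction of the conic bundle}

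It remains to fill in the regular fibers. This is the argument of Gromov and McDuff \cite{M}. To avoid the question of smoothness of gluing at a node (see \cite[Appendix A]{We}), we first arrange a holomorphic model near the singular fibers. We use two classical facts.

\begin{itemize}
\item[(F5)] In a complex surface, a smooth rational curve of square $-1$ can be blown down \cite[III.4]{BHPV}. One of square $0$ has a neighborhood $\Delta\times\CP^1$, with $\Delta$ a disc, in which it is $\{0\}\times\CP^1$ \cite{S}.
\item[(F6)] For any almost complex structure on $X$, an embedded holomorphic sphere of square $0$ has a neighborhood smoothly fibered over a disc by such spheres, itself being one of the fibers \cite{HLS}, \cite[Chapter 2]{We}.
\end{itemize}

Recall also that polar decomposition turns an invariant metric into an invariant $\w$-compatible almost complex structure. It returns $J$ wherever the metric is $\w(\cdot,J\cdot)$ with $J$ compatible. It preserves any symplectic plane that is perpendicular to its $\w$-complement, a linear condition on the metric which survives partitions of unity and averaging. The structures $J_1$ and $J_2$ below are obtained in this way.

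\begin{proposition}\label{p:fibration}
Let $J$ be $G$-invariant and $\w$-compatible. Under the hypotheses of Lemma \ref{l:vertical}, if $F$ is $G$-invariant, then $(X,\w)$ carries a symplectic $G$-conic bundle with fiber class $F$.
\end{proposition}

\begin{proof}
By (F1), $Z$ is a disjoint union of pairs $Z_2,\dots,Z_N$ of spheres, each pair with one transverse node. By Lemma \ref{l:vertical}, these spheres are exactly the curves with $F\cdot C=0$ and $C^2<0$, so $Z$ is invariant.

\vspace{2mm}

i) {\it A complex structure near $Z$.} Take equivariant Darboux charts modeled on $T_pX$ at the nodes $p$. Each branch of $Z$ is the graph, over its tangent plane, of a function vanishing to second order. Cut these functions off radially in a very small ball. This change is equivariant and $C^1$-small, so the new configuration, still called $Z$, is invariant and symplectic. Near each node it is a pair of complex lines for the constant structure $J_p$. Choose an invariant compatible $J_1$ which equals $J_p$ near each node and makes $Z$ holomorphic.

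Use the metric $\w(\cdot,J_1\cdot)$. The normal connection makes the normal bundle of each sphere in $Z$ a holomorphic line bundle, and the exponential map carries its complex structure to a neighborhood of the sphere. Near a node the metric is flat and the result is $J_p$ for both branches. We thus obtain an invariant integrable structure $I$ near $Z$. It equals $J_1$ at the points of $Z$, so $\w$ tames it near $Z$.

\vspace{2mm}

ii) {\it The fibration near $Z$.} By (F5), $Z_j$ has a neighborhood $I$-biholomorphic to the blow-up of $\Delta\times\CP^1$ at a point over $0$. The projection to $\Delta$ has central fiber $Z_j$ and a single critical point, where it is $(x,y)\mapsto xy$. The nearby fibers are symplectic spheres in the class $F$. The projection is constant on compact connected $I$-curves, so $G$ permutes the fibers near $Z$. Choose an invariant compatible $J_2$ on $X$ which equals $I$ near the nodes and makes all fibers near $Z$ holomorphic.

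\vspace{2mm}

iii) {\it The fibration of $X$.} Let $Y$ be the union of $Z$ and all embedded $J_2$-spheres in the class $F$. By (F1), these spheres are disjoint from each other and from $Z$. The set $Y$ is open by ii) and (F6). It is also closed. Indeed, apply Lemma \ref{l:vertical} to $J_2$. The curves in a Gromov limit of $F$-spheres are nonnegative on $F$, hence orthogonal to $F$ since $F^2=0$, and hence contained in $Y$. So $Y=X$.

The local projections from ii) and (F6) are charts that make the space $B$ of fibers a closed oriented surface. In these charts $\pi:X\to B$ is a smooth Lefschetz fibration, with one critical point on each $Z_j$ and no others. Its fibers are $J_2$-holomorphic, and $G$ permutes them because it preserves $J_2$, $Z$ and $F$.
\end{proof}

\end{document}
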